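# Liouville theorems for rotated self-similar Navier–Stokes flows: bounded profiles and explicit thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pineau and Vicol proved that a backward rotated self-similar profile of the 3D Navier–Stokes equations with $|\bar U(y)|\le M/(1+|y|)$ vanishes if its rotation speed $\alpha$ is very small or very large. We remove the decay hypothesis: a nonconstant profile with $|\bar U|\le M$ must have $e^{-KM^2}\le|\alpha|\le KM^4$, with $K$ absolute. Under their hypothesis we obtain $M^{-KM}\le|\alpha|\le KM^2$. This improves both of their thresholds, the upper one from doubly exponential to quadratic. We also strengthen their theorems on discretely self-similar solutions and their local regularity criterion. Perelman's conjecture is not settled here for the remaining values of $\alpha$.

## 1. Introduction

### 1.1 Setting

We consider
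$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\tag{1.1}$$
in three dimensions, for $t<0$. Put
$$y=\frac{x}{\sqrt{-t}},\quad s=-\log(-t),\quad U=\sqrt{-t}\,u,\quad P=-t\,p,\quad \Omega=\operatorname{curl}U,\quad V=U+\frac y2 .$$
Then (1.1) becomes
$$\partial_sU+\tfrac12U+V\cdot\nabla U-\Delta U+\nabla P=0,\qquad\operatorname{div}U=0.\tag{1.2}$$

Let $O_\theta=e^{\theta J}$ be the rotation by $\theta$ about the third axis. A solution is *rotated self-similar* (RSS) with speed $\alpha$ if $U(y,s)=O_{\alpha s}\bar U(O_{-\alpha s}y)$. Equivalently, the *profile* $\bar U$ solves
$$\alpha\big(J\bar U-Jy\cdot\nabla\bar U\big)+\tfrac12\bar U+\tfrac12y\cdot\nabla\bar U-\Delta\bar U+\bar U\cdot\nabla\bar U+\nabla\bar P=0,\qquad\operatorname{div}\bar U=0.\tag{1.3}$$

More generally, define
$$(T_{\sigma,\theta}U)(y,s)=O_{-\theta}\,U(O_\theta y,\,s+\sigma).$$
A solution is *rotated discretely self-similar*, or $(\alpha,S)$-RDSS, if $T_{S,\alpha S}U=U$ with $S>0$. Its scaling factor is $e^{S/2}$. For $\alpha=0$ it is *discretely self-similar* (DSS). It is *$m$-fold symmetric* if $T_{0,2\pi/m}U=U$, which for $m=1$ is no restriction.

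Throughout, $M\ge2$. We use two Type I conditions, a bounded one and a decaying one:
$$|u|\le \frac{M}{\sqrt{-t}},\quad\text{that is,}\quad |U|\le M;\tag{B}$$
$$|u|\le \frac{M}{|x|+\sqrt{-t}},\quad\text{that is,}\quad |U|\le \frac M{1+|y|}.\tag{D}$$

### 1.2 Previously known results

For $\alpha=0$, Nečas, Růžička and Šverák [NRS] showed that profiles in $L^3$ vanish. Tsai [T1] showed that profiles in $L^q$, $3<q\le\infty$, are constant. A conjecture attributed to Perelman ([T2, Conjecture 8.9], see also [BT]) asserts that for every $\alpha\neq0$, profiles satisfying (D) vanish.

Chae and Wolf [CW] proved by compactness that DSS solutions satisfying (D) vanish if $S$ is below an unspecified $S_*(M)$. This covers RSS solutions with large $|\alpha|$.

The strongest results I know of are those of Pineau and Vicol [PV]. All of them assume (D).

* **RSS** (Theorem 1.4 there, their main theorem). The profile vanishes if $|\alpha|<\underline\alpha(M)$ or $|\alpha|>\overline\alpha(M)$. In their proof (§§5–6), $\underline\alpha$ is exponentially small and $\overline\alpha$ is doubly exponentially large in their bound for $\nabla\bar U$. Standard interior estimates bound $|\nabla\bar U|$ by a multiple of $M^2$.
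* **DSS and RDSS** (Theorems 1.6 and 1.7). The solution vanishes if $|\alpha|$ and $S$ are small, or if $|\alpha|$ is large and $(1+\alpha^2)S$ is small.
* **Local regularity** (Theorem 1.9). Consider a solution on $B_1\times[-1,0)$ whose pressure is bounded on an annulus. If $\partial_sU$ is small on all of $\{|x|<1\}$ at one late time, then $(0,0)$ is a regular point.

Lei and Ren [LR, §1.3] report that Alpöge and Buckmaster have announced a Type I DSS blowup. I have not seen that work and do not use it. If it is correct, a DSS Liouville theorem cannot hold without some restriction.

### 1.3 New results

**Theorem 1 (main theorem).** *There is an absolute constant $K$ with the following property. Let $\alpha\in\mathbb R$, and let $\bar U\in C^2(\mathbb R^3)$ be a nonconstant solution of (1.3), with no growth assumption on $\bar P$.*

*(a) If $|\bar U|\le M$, then $\;e^{-KM^2}\le|\alpha|\le KM^4$.*

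*(b) If $|\bar U|\le M/(1+|y|)$, then $\;M^{-KM}\le|\alpha|\le KM^2$.*

*(c) If $\bar U$ is also $m$-fold symmetric, the upper bounds in (a) and (b) hold for $m\max(1,|\alpha|)$ in place of $|\alpha|$.*

Part (a) extends both halves of [PV, Theorem 1.4] to $L^\infty$, the endpoint class of Tsai's theorem. Constants solve (1.3), so they must be excepted. Part (b) improves both thresholds of [PV] in their own class. Part (c) excludes profiles with high rotational symmetry for every $\alpha$.

For the remaining statements, set
$$L=M\ \text{ in case (B)},\qquad L=\sqrt{M\log M}\ \text{ in case (D)}.$$
An *ancient solution* is a continuous divergence-free field on $\mathbb R^3\times(-\infty,0)$ that satisfies (1.1) against compactly supported divergence-free test fields. It is *trivial* if it does not depend on $x$; under (D) this means $u=0$. The RSS and RDSS solutions of [PV] extend to ancient solutions by their symmetry.

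Theorem 1 follows from a necessary resonance condition.

**Theorem 2.** *There is an absolute constant $K$ with the following property. Put $\delta=e^{-KL^2}$, and put $N=KM^4$ in case (B) and $N=KM^2$ in case (D). Let $u$ be a nontrivial, $m$-fold symmetric, $(\alpha,S)$-RDSS ancient solution satisfying (B) or (D). Then there are $n\in m\mathbb Z$ and $k\in\mathbb Z$ with*
$$|n|\le N,\qquad \delta\le\Big|n\alpha+\frac{2\pi k}{S}\Big|\le N.\tag{1.4}$$

**Corollary 3.** *Let $u$ be an $(\alpha,S)$-RDSS ancient solution satisfying (B) or (D), with $S\le1/N$. Then $u$ is trivial in each of the following cases:*

*(i) $|\alpha|<\delta/N$, and in particular if $u$ is DSS;*

*(ii) $N<|\alpha|\le1/(NS)$;*

*(iii) $\operatorname{dist}(n\alpha S,2\pi\mathbb Z)>NS$ for all integers $1\le n\le N$.*

This contains [PV, Theorems 1.6 and 1.7]. It makes the Chae–Wolf bound explicit, $S_*=1/(KM^2)$, and gives $S_*=1/(KM^4)$ without decay. Case (ii) needs $|\alpha|S$ small rather than $\alpha^2S$. Case (iii) covers every angle $\alpha S$ modulo $2\pi$ outside a set of measure at most $2N^2S$.

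The next theorem assumes no symmetry.

**Theorem 4.** *There is an absolute constant $K_0$ with the following property. Let $(u,p)$ be a smooth solution on $B_{K_0L}\times(-2,0)$ satisfying (B) or (D) there. Suppose that*
$$|\partial_sU(y,0)|\le e^{-K_0L^2}\qquad\text{for }|y|<K_0L.\tag{1.5}$$
*Then*
$$|\Omega(y,s)|\le e^{-3s/4+|y|^2/8}\qquad\text{for }s\ge0,\ |y|\le e^{s/2}.\tag{1.6}$$
*If also $u\in L^\infty_tL^2_x$, which is automatic under (D), then $u$ is bounded near $(0,0)$.*

After rescaling, this gives [PV, Theorem 1.9] with explicit constants and no hypothesis on the pressure. Smallness is needed only on the ball $|x|<K_0L\sqrt{-t}$.

Finally, for every $\alpha$, Perelman's conjecture is equivalent to the assertion that bounded profiles are constant.

**Theorem 5.** *Let $\alpha\in\mathbb R$, and let $\bar U\in C^2(\mathbb R^3)$ be a bounded solution of (1.3). Then there are $y_*,b_*\in\mathbb R^3$ such that $\bar U(\cdot+y_*)-b_*$ is a smooth solution of (1.3) and is $O(1/|y|)$ at infinity.*

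For profiles in $L^q$ with $3\le q<\infty$, the decay is known from [CW, Theorem 1.1].

### 1.4 Method and credit

Theorem 4 follows the two-step scheme of [PV]: small $\partial_sU$ forces small vorticity, and small vorticity persists. We replace their adjoint weight and enstrophy estimates by two explicit barriers, which need no decay. The first barrier is a quantitative form of the head-pressure argument of [NRS, T1].

For Theorem 2 we expand $U$ in a Fourier series along its symmetry group. Under (B), high frequencies are exponentially small by analyticity. Under (D), they are absorbed by a Hölder estimate for the integral equation, in the spirit of Yorke's lower bound on periods [Y].

The Galilean normalization in §4 and the two-dimensional argument in §6 use ideas from [KNSS]. Time analyticity of bounded mild solutions is known [DZ]. We prove the joint version that we need by the parameter trick [A].

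## 2. Standard facts

The letters $C,c$ denote positive absolute constants. Besides standard linear estimates and maximum principles, we use three known facts.

**(F1) Interior estimates** ([S]; [CSTY, Lemma A.2]; see [PV, Lemma 9.1]). If $(u,p)$ is a smooth solution on $B_r(x_0)\times(t_0-r^2,t_0]$ with $|u|\le2/r$, then $|\nabla^ju(x_0,t_0)|\le Cr^{-j-1}$ for $j=1,2,3$. No bound on $p$ is required.

**(F2) Serrin's local criterion** ([S]; see also [T2]). Let $(u,p)$ be a smooth solution on $B_r\times(-r^2,0)$ with $u\in L^\infty_tL^2_x\cap L^3_tL^\infty_x$ and $\nabla u\in L^2_{t,x}$. Then $u$ is bounded on $B_{r/2}\times(-r^2/4,0)$.

**(F3) The Oseen kernel** (see [KNSS, §3], [T2]). Let $\mathbb P$ be the Leray projection. The kernel $\Gamma(x,t)$ of $e^{t\Delta}\mathbb P\operatorname{div}$ satisfies $\Gamma(x,t)=t^{-2}\Gamma(x/\sqrt t,1)$ and
$$|\partial_t^i\nabla^j\Gamma(x,t)|\le C(|x|+\sqrt t)^{-4-j-2i},\qquad i+j\le1 .$$
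In particular, $\|\Gamma(\cdot,t)\|_{L^1}\le Ct^{-1/2}$.

We also recall three identities. With the head pressure $\Pi=P+\frac12|U|^2+\frac12y\cdot U$, equation (1.2) reads
$$\nabla\Pi=-\partial_sU-\Omega\times V-\operatorname{curl}\Omega.\tag{2.1}$$
Its divergence is $\Delta\Pi=|\Omega|^2-V\cdot\operatorname{curl}\Omega$. Subtracting its scalar product with $V$ gives
$$\Delta\Pi-V\cdot\nabla\Pi=|\Omega|^2+V\cdot\partial_sU.\tag{2.2}$$
The curl of (1.2) is
$$\partial_s\Omega+\Omega+V\cdot\nabla\Omega-\Delta\Omega=\Omega\cdot\nabla U.\tag{2.3}$$

## 3. Proof of Theorem 4

### 3.1 Preliminary bounds

Let $\beta(r)=M$ in case (B) and $\beta(r)=M/(1+r)$ in case (D). Then $\beta$ is nonincreasing and $|U(y,s)|\le\beta(|y|)$. In both cases
$$L>1,\qquad M\le2L^2,\qquad \beta(r)\le2L\ \text{ for } r\ge L,\qquad \int_0^r\beta\le2L^2+2Lr.\tag{3.1}$$
In case (D), these follow from $\log M>\frac12$ and $\int_0^L\beta=M\log(1+L)\le M\log M^2$.

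Let $a$ be a large absolute constant, and set
$$R=aL,\qquad K_0=100a^2 .$$
In this section the constants $C,C_1$ do not depend on $a$. We impose finitely many largeness conditions on $a$, all independent of $M$.

For $s\ge0$ and $|y|\le30Re^{s/2}$ we have
$$|\nabla^jU|\le CM^{j+1}\le CR^{2j+2}\quad(0\le j\le3),\qquad\qquad |\nabla U|\le C_1L^2\ \text{ if }|y|\ge2L.\tag{3.2}$$
The first bound is (F1) with $r=\sqrt{-t}/M$, and it implies the second in case (B). In case (D), take $r=\sqrt{-t}/L$. Points $x'$ of the corresponding cylinder satisfy $|x'|\ge L\sqrt{-t}$. So $|u|\le M/(L\sqrt{-t})\le2/r$ there, and (F1) applies again.

### 3.2 Approximate self-similarity forces small vorticity

**Lemma 6.** *Let $B=B_{r_1}(y_0)$, write $r=|y-y_0|$, and let $\Pi\in C^2(\bar B)$. Let $A$ and $g$ be continuous on $[0,r_1]$, with $g$ nonincreasing. Suppose that in $B$*
$$V\cdot(y-y_0)\ge\tfrac12r^2-rA(r),\qquad \Delta\Pi-V\cdot\nabla\Pi\ge g(r).$$
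*Put $w(r)=r^2\exp\big(\int_0^rA-r^2/4\big)$. Then*
$$\int_0^{r_1}g\,w\,dr\le w(r_1)\max_{\partial B}|\nabla\Pi|.$$

*Proof.* Suppose not. Then for some $\varepsilon>0$ the function $I(r)=\int_0^r(g-\varepsilon)w$ satisfies
$$I(r_1)>w(r_1)\max_{\partial B}|\nabla\Pi|\ge0 .$$
The integrand changes sign at most once, from positive to negative. Hence $I\ge0$ on $[0,r_1]$.

Let $\psi(r)=\int_0^rI/w$. Then $\psi'\ge0$ and
$$\psi''+\big(2/r+A-r/2\big)\psi'=g-\varepsilon.$$
Both $\psi'/r$ and $\psi''$ tend to $(g(0)-\varepsilon)/3$ as $r\to0$, so $\psi(|y-y_0|)$ is $C^2$. The hypothesis on $V$ and $\psi'\ge0$ give $\Delta\psi-V\cdot\nabla\psi\le g-\varepsilon$.

Thus $(\Delta-V\cdot\nabla)(\Pi-\psi)\ge\varepsilon$, so $\Pi-\psi$ has no interior maximum. It has no boundary maximum either, because $\psi'(r_1)>\max_{\partial B}|\nabla\Pi|$ makes its outward normal derivative negative. This is a contradiction. ∎

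**Lemma 7.** *Under the hypotheses of Theorem 4,*
$$|\Omega(y,0)|\le e^{-2R^2}\qquad\text{for }|y|\le5R.\tag{3.3}$$

*Proof.* Work at $s=0$ and put $\rho=5R$. By (1.5), $|\partial_sU|\le e^{-4\rho^2}$ on $\bar B_{6\rho}$. By (3.2) and (2.1), on the same ball,
$$|V|\le C\rho^2,\qquad |\Omega|+|\nabla\Omega|+|\nabla\Pi|\le\ell:=C\rho^6 .$$

Fix $|y_0|\le\rho$ and let $\eta=|\Omega(y_0,0)|$. We have $|\Omega(y)|\ge(\eta-\ell r)_+$ and $|y|\ge\big|r-|y_0|\big|$. So, by (2.2), Lemma 6 applies with
$$r_1=5\rho,\qquad g(r)=(\eta-\ell r)_+^2-C\rho^2e^{-4\rho^2},\qquad A(r)=\frac\rho2+\beta\big(\big|r-|y_0|\big|\big).$$

Since $\beta$ is nonincreasing and $\rho\ge4L$, (3.1) gives
$$0\le\int_0^rA\le\frac{\rho r}2+2\int_0^{r/2}\beta\le\rho r+\frac{\rho^2}4\le\frac{r^2}8+\frac{9\rho^2}4 .$$
Therefore
$$r^2e^{-r^2/4}\le w(r)\le r^2e^{9\rho^2/4-r^2/8}.$$

As $\eta/\ell\le1$, the lower bound gives $\int_0^{r_1}(\eta-\ell r)_+^2\,w\,dr\ge e^{-1/4}\eta^5/(30\ell^3)$. Lemma 6 and the upper bound now yield
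$$\eta^5\le C\ell^3\Big(\rho^2e^{-7\rho^2/4}+\ell\rho^2e^{-7\rho^2/8}\Big)\le C\rho^{26}e^{-7\rho^2/8}.$$
For large $a$ the right side is at most $e^{-2\rho^2/5}=e^{-10R^2}$. ∎

### 3.3 Small vorticity decays

**Lemma 8.** *Let $(u,p)$ be a smooth solution on $B_{K_0L}\times(-2,0)$ satisfying (B) or (D). Then (3.3) implies (1.6).*

*Proof.* **Step 1: small vorticity gives a small gradient.** We claim that at each time $s\ge0$,
$$|\Omega|\le R^{-20}\text{ on }B_{3R}\quad\Longrightarrow\quad|\nabla U|\le\tfrac1{10}\text{ on }B_R.\tag{3.4}$$
By (3.2), $|\nabla^2\Omega|\le CR^8$. Taylor's formula with step $R^{-10}$ then gives $|\nabla\Omega|\le CR^{-2}$ on $B_{2R}$. Hence $|\Delta U|=|\operatorname{curl}\Omega|\le CR^{-2}$ there.

By (3.1), $|U|\le2L$ on $\partial B_{2R}$, so the maximum principle gives $|U|\le CL$ in $B_{2R}$. The interior gradient estimate for Poisson's equation gives $|\nabla U|\le CL/R=C/a$ on $B_R$. This proves (3.4) for large $a$.

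**Step 2: a supersolution.** Put
$$\Phi=e^{|y|^2/8},\qquad\Lambda=40L^2e^{16L^2},\qquad\phi=\Phi+\Lambda,\qquad \mathcal L=V\cdot\nabla-\Delta+1-|\nabla U|.$$
For large $a$ we have $\Lambda\le e^{R^2/8}$. By (3.1), $|U\cdot y|\le|y|\beta(|y|)\le2L^2+2L|y|$. Hence
$$(V\cdot\nabla-\Delta)\phi=\Big(\frac{|y|^2}{16}+\frac{U\cdot y}4-\frac34\Big)\Phi\ge\Big(\frac{|y|^2}{32}-4L^2\Big)\Phi.\tag{3.5}$$

The right side of (3.5) is negative only where $\Phi<e^{16L^2}$, so it is always at least $-\Lambda/10$. Thus $\mathcal L\phi\ge\frac45\phi$ wherever $|\nabla U|\le\frac1{10}$.

For $|y|\ge R$ we have $\phi\le2\Phi$. There the right side of (3.5) is at least $\frac12(a^2/32-4)L^2\phi$, which exceeds $C_1L^2\phi$ for large $a$. By (3.2), $\mathcal L\phi\ge\phi$ there.

Together with (3.4), this shows that at each time $s\ge0$,
$$|\Omega|\le R^{-20}\text{ on }B_{3R}\quad\Longrightarrow\quad\mathcal L\phi\ge\tfrac45\phi\ \text{ for }|y|\le5Re^{s/2}.\tag{3.6}$$

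**Step 3: comparison.** Let $\Psi=e^{-2R^2}e^{-3s/4}\phi$. We show that $|\Omega|<\Psi$ on $\{s\ge0,\ |y|\le5Re^{s/2}\}$.

At $s=0$ this follows from (3.3), since $\phi>1$. On the lateral boundary, $e^s\ge1+s$ and (3.2) give, for large $a$,
$$\Psi\ge\exp\Big(-2R^2-\frac{3s}4+\frac{25}8R^2e^s\Big)\ge e^{R^2}>CR^4\ge|\Omega| .$$

If the inequality fails, there is therefore a first time $s_1>0$ and an interior point $y_1$ at which $|\Omega|=\Psi>0$. At time $s_1$ we have $|\Omega|\le\Psi\le2e^{-7R^2/8}\le R^{-20}$ on $B_{3R}$. So (3.6) gives
$$(\partial_s+\mathcal L)\Psi\ge\big(\tfrac45-\tfrac34\big)\Psi>0\quad\text{at }(y_1,s_1).$$
At a first touching point, $(\partial_s+\mathcal L)(|\Omega|-\Psi)\ge0$. But (2.3) gives $(\partial_s+\mathcal L)|\Omega|\le0$ wherever $\Omega\ne0$. This is a contradiction.

Finally, $e^{-2R^2}\phi\le\Phi$, so (1.6) follows. ∎

### 3.4 Conclusion

Fix $a$, and hence $K_0$. Lemmas 7 and 8 prove (1.6). In particular, $\Omega(\cdot,s)\to0$ locally uniformly as $s\to\infty$.

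Take $s_1$ large and put $\mu=e^{-s_1/2}$. For each $|x_0|\le\mu$, the solution $\mu\,u(x_0+\mu x,\mu^2t)$ is defined on $B_{K_0M}\times(-2,0)$ and satisfies (B). Its vorticity at $t=-1$ is $\Omega(x_0/\mu+x,s_1)$. If $s_1$ is large enough, all these solutions satisfy (3.3) with the parameters of case (B).

Apply Lemma 8 to each of them and evaluate at $y=0$. With $\omega=\operatorname{curl}u$, we get
$$|\omega(x_0,t)|\le\mu^{-3/2}(-t)^{-1/4}\qquad\text{for }|x_0|\le\mu,\ -\mu^2\le t<0 .$$
If $u\in L^\infty_tL^2_x$, interior estimates for $\Delta u=-\operatorname{curl}\omega$ give $\|u(t)\|_{W^{1,4}(B_{\mu/2})}=O((-t)^{-1/4})$. Hence $u\in L^3_tL^\infty_x$ and $\nabla u\in L^2_{t,x}$ near $(0,0)$. By (F2), $u$ is bounded near $(0,0)$. ∎

## 4. Ancient solutions

For an ancient solution satisfying (B), put
$$\mathcal Iu(t)=-\int_{-\infty}^t\Gamma(t-t')*(u\otimes u)(t')\,dt'.$$
By (F3), $\mathcal Iu$ is continuous and $|\mathcal Iu|\le CM^2/\sqrt{-t}$. We call $u$ *mild* if $u=\mathcal Iu$. A mild solution satisfies Duhamel's formula from every initial time. The class of mild solutions satisfying (B) is invariant under spatial translations and under every $T_{\sigma,\theta}$.

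**Lemma 9.** *Let $u$ be an ancient solution satisfying (B).*

*(a) The limit $b(t)=\lim_{h\to\infty}e^{h\Delta}u(t)$ exists, is independent of $x$, and is continuous in $t$. The solution is mild if and only if $b=0$. In particular, it is mild if it satisfies (D).*

*(b) Put $X(t)=-\int_t^0b$. Then $\tilde u(x,t)=u(x+X(t),t)-b(t)$ is mild and satisfies (B) with constant $2M$. It inherits every symmetry $T_{\sigma,\theta}$ of $u$.*

*Proof.* (a) The field $z=u-\mathcal Iu$ is a weak solution of the homogeneous Stokes system. The curl of any spatial mollification of $z$ solves the heat equation and is $O((-t)^{-1/2})$ uniformly in $x$. It therefore vanishes, by the maximum principle started at times tending to $-\infty$.

So $z(\cdot,t)$ is bounded and harmonic, and $z=b(t)$ for a continuous function $b$. By dominated convergence,
$$\|e^{h\Delta}\mathcal Iu(t)\|_\infty\le CM^2\int_{-\infty}^t(h+t-t')^{-1/2}\frac{dt'}{|t'|}\longrightarrow0\qquad(h\to\infty).$$
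Thus $b$ is the stated limit.

(b) By (a), $|b(t)|\le M/\sqrt{-t}$. So $X$ is well defined and $\tilde u$ satisfies the stated bound.

Let $\varphi$ be a divergence-free test field. Testing the equation for $u$ with $\varphi(x-X(t),t)$ gives
$$\iint(\tilde u+b)\cdot\big(\partial_t\varphi+\Delta\varphi+\tilde u\cdot\nabla\varphi\big)=0.$$
The terms containing $b$ vanish, because $\int\varphi\,dx=0$ and $\int\tilde u\cdot\nabla\varphi\,dx=0$. So $\tilde u$ is an ancient solution. Since $e^{h\Delta}\tilde u(t)\to0$, it is mild by (a).

The identity $T_{\sigma,\theta}U=U$ means $u(x,t)=\lambda O_{-\theta}u(\lambda O_\theta x,\lambda^2t)$ with $\lambda=e^{-\sigma/2}$. It implies $b(t)=\lambda O_{-\theta}b(\lambda^2t)$ and $X(\lambda^2t)=\lambda O_\theta X(t)$. Hence $\tilde u$ satisfies the same identity. ∎

**Lemma 10.** *Let $u$ be mild and satisfy (B). For each $x\in\mathbb R^3$, the map $(z,\tau)\mapsto u(x+z,-1+\tau)$ extends holomorphically to $\{|z|<c/M,\ |\tau|<c/M^2\}\subset\mathbb C^3\times\mathbb C$. The extension is bounded by $CM$.*

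*Proof.* Let $t_*\le1$ be a small absolute constant, chosen below. Put
$$v(x,t)=\frac1{2M}\,u\Big(\frac x{2M},\,-1+\frac{t-t_*}{4M^2}\Big).$$
Then $|v|\le1$ for $0\le t\le2t_*$.

For complex parameters $|\zeta-1|<\frac12$ and $h\in\mathbb C^3$ with $|h|<1$, let
$$E(t)=e^{t(\zeta\Delta+h\cdot\nabla)}=e^{t((\zeta-1/4)\Delta+h\cdot\nabla)}\,e^{t\Delta/4}.$$
The first factor is convolution with a complex Gaussian. This Gaussian is holomorphic in $(\zeta,h)$ and has $L^1$ norm at most $C$ for $t\le1$. By (F3), as operators on $L^\infty$,
$$\|E(t)\|\le C,\qquad\|E(t)\mathbb P\operatorname{div}\|\le Ct^{-1/2}.$$

Consider the equation
$$f(t)=E(t)v(0)-\zeta\int_0^tE(t-t')\,\mathbb P\operatorname{div}(f\otimes f)(t')\,dt' .$$
For $t_*$ small, its right side is a contraction on a ball of absolute radius at least $1$ in $C_b(\mathbb R^3\times(0,t_*];\mathbb C^3)$. The Picard iterates are holomorphic in $(\zeta,h)$ and converge uniformly. So the fixed point is bounded and holomorphic in $(\zeta,h)$.

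For real parameters, $v(x+th,\zeta t)$ lies in this ball and solves the equation, so it is the fixed point. Evaluating at $t=t_*$ and undoing the scaling proves the lemma. ∎

By Lemma 10 and scaling, mild solutions satisfying (B) are smooth. Each of their space-time derivatives is bounded on $\mathbb R^3\times I$ for every compact $I\subset(-\infty,0)$. They therefore solve (1.1) classically, with a smooth pressure.

**Lemma 11.** *Let $u$ be mild and satisfy (B) or (D). If $|\partial_sU|\le e^{-K_0L^2}$ on $B_{K_0L}\times\mathbb R$, then $u=0$.*

*Proof.* Apply Theorem 4 to $T_{s_0,0}U$. For fixed $(y,s)$ and $s_0$ sufficiently negative,
$$|\Omega(y,s)|\le e^{-3(s-s_0)/4+|y|^2/8}.$$
Letting $s_0\to-\infty$ gives $\Omega=0$. So $u(\cdot,t)$ is bounded and harmonic, hence constant. It vanishes by Lemma 9(a). ∎

### The integral equation in similarity variables

Substituting $t'=-e^{-(s-\tau)}$ in $u=\mathcal Iu$ and using the scaling of $\Gamma$ gives $U=\mathcal H(U\otimes U)$, where
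$$\mathcal HF(y,s)=\int_0^\infty\!\!\int_{\mathbb R^3}H(\tau,y,z)\,F(z,s-\tau)\,dz\,d\tau,\qquad H=-e^{-\tau/2}\,\Gamma\big(e^{-\tau/2}y-z,\,1-e^{-\tau}\big).\tag{4.1}$$
From now on, $\|\cdot\|$ is the supremum norm on $\mathbb R^3\times\mathbb R$.

**Lemma 12.** *If $|F(z,s)|\le1/(1+|z|)$, then for all real $\sigma,\theta$,*
$$\|T_{\sigma,\theta}\mathcal HF-\mathcal HF\|\le C\big(|\sigma|^{1/2}+|\theta|^{1/2}\big).$$

*Proof.* Write $x=e^{-\tau/2}y-z$ and $\vartheta=1-e^{-\tau}$. Since $e^{-\tau/2}|y|\le|x|+|z|$, (F3) gives
$$|H|\le \frac{Ce^{-\tau/2}}{(|x|+\sqrt\vartheta)^{4}},\qquad |H|+|\partial_\tau H|+|y||\nabla_yH|\le \frac{Ce^{-\tau/2}(1+|z|)}{\vartheta\,(|x|+\sqrt\vartheta)^{4}}.$$
Integrating in $z$, we get, uniformly in $y$,
$$\int|H|\,dz\le C\tau^{-1/2},\qquad\int\frac{|H|+|\partial_\tau H|+|y||\nabla_yH|}{1+|z|}\,dz\le C\tau^{-3/2}.\tag{4.2}$$

Let $\sigma>0$. Shifting $\tau$ in (4.1) gives
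$$|\mathcal HF(y,s+\sigma)-\mathcal HF(y,s)|\le\int_0^\sigma\!\!\int|H|\,dz\,d\tau+\int_0^\infty\!\!\int\frac{|H(\tau+\sigma,y,z)-H(\tau,y,z)|}{1+|z|}\,dz\,d\tau .$$
By (4.2), this is at most
$$C\sqrt\sigma+C\int_0^\infty\min\big(\tau^{-1/2},\sigma\tau^{-3/2}\big)\,d\tau\le C\sqrt\sigma .$$

For rotations, the $\theta$-derivative of $O_{-\theta}H(\tau,O_\theta y,z)$ is bounded by $|H|+|y||\nabla_yH|$ evaluated at $O_\theta y$. So (4.2) gives
$$\|T_{0,\theta}\mathcal HF-\mathcal HF\|\le C\int_0^\infty\min\big(\tau^{-1/2},|\theta|\tau^{-3/2}\big)\,d\tau\le C|\theta|^{1/2}.$$
The maps $T_{\sigma,\theta}$ form a group of isometries, so the general case follows. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 3

### 5.1 Proof of Theorem 2

By Lemma 9 we may assume that $u$ is mild. In case (B) this doubles $M$, which only changes $K$. Suppose that no pair $(n,k)\in m\mathbb Z\times\mathbb Z$ satisfies (1.4). We show that $u=0$ if $K$ is large.

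Fix $(y,s)$. The smooth function $G(\sigma,\theta)=(T_{\sigma,\theta}U)(y,s)$ has the periods $(S,\alpha S)$ and $(0,2\pi/m)$. It therefore has a rapidly convergent Fourier series
$$G(\sigma,\theta)=\sum_{n\in m\mathbb Z,\ k\in\mathbb Z}c_{n,k}\,e^{i(\xi_{n,k}\sigma-n\theta)},\qquad\xi_{n,k}=n\alpha+\frac{2\pi k}S,\qquad|c_{n,k}|\le M.$$
In particular,
$$\partial_sU(y,s)=\sum_{n,k} i\,\xi_{n,k}\,c_{n,k}.\tag{5.1}$$

**Low frequencies.** We must have $2\pi/S>N$. Otherwise some multiple of $2\pi/S$ would lie in $[N/2,N]$, and (1.4) would hold with $n=0$.

Hence the set
$$Z=\{(n,k):|n|\le N,\ |\xi_{n,k}|\le N\}$$
has at most $2(2N+1)\le6N$ elements. By assumption, each of them has $|\xi_{n,k}|<\delta$. Therefore
$$\sum_{Z}|\xi_{n,k}|\,|c_{n,k}|\le6NM\delta.\tag{5.2}$$

**High frequencies in case (B).** Let $|y|\le K_0M$. For real $(\sigma_0,\theta_0)$, let $u'$ be the mild solution whose similarity form is $T_{s+\sigma_0,\theta_0}U$. Then
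$$G(\sigma_0+\sigma,\theta_0+\theta)=e^{-\sigma/2}O_{-\theta}\,u'\big(e^{-\sigma/2}O_\theta y,\,-e^{-\sigma}\big).$$
For complex $\sigma,\theta$ of modulus less than $2\gamma\le1$,
$$|e^{-\sigma/2}O_\theta y-y|\le C\gamma K_0M,\qquad|e^{-\sigma}-1|\le C\gamma .$$

Take $\gamma=c/M^2$ with $c$ small; recall that $K_0$ is absolute. By Lemma 10, $G$ extends holomorphically to the polydisc of radius $2\gamma$ about each real point, with $|G|\le CM$. These extensions agree on overlaps. They define a periodic extension to $|\operatorname{Im}\sigma|,|\operatorname{Im}\theta|<2\gamma$. Shifting contours in the formula for the coefficients gives
$$|c_{n,k}|\le CMe^{-\gamma(|n|+|\xi_{n,k}|)}.$$

Outside $Z$ we have $|n|+|\xi_{n,k}|>N$. For fixed $n$, the numbers $\xi_{n,k}$ are more than $1$ apart. Hence
$$\sum_{(n,k)\notin Z}|\xi_{n,k}||c_{n,k}|\le CMe^{-\gamma N/2}\sum_{n,k}|\xi_{n,k}|e^{-\gamma(|n|+|\xi_{n,k}|)/2}\le CM\gamma^{-3}e^{-\gamma N/2}.$$

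Now use (5.1), (5.2) and $N=KM^4$. On $B_{K_0M}\times\mathbb R$,
$$|\partial_sU|\le6KM^5e^{-KM^2}+CM^7e^{-cKM^2}.$$
For $K$ large, independently of $M\ge2$, the right side is at most $e^{-K_0M^2}$. Lemma 11 gives $u=0$.

**High frequencies in case (D).** For $h>0$, let $W=(T_{h,0}U-U)/h$, which is bounded. Since $\mathcal H$ commutes with time shifts,
$$W=\mathcal HF,\qquad F=W\otimes T_{h,0}U+U\otimes W,\qquad|F(z,s)|\le\frac{2M\|W\|}{1+|z|}.$$

Fix an even Schwartz function $\kappa$ whose Fourier transform satisfies $\hat\kappa(0)=1$, $0\le\hat\kappa\le1$ and $\operatorname{supp}\hat\kappa\subset[-1,1]$. Put
$$\mathcal QW=\iint\kappa(\sigma)\kappa(\theta)\,T_{\sigma/N,\,\theta/N}W\,d\sigma\,d\theta .$$
By Lemma 12 and $N=KM^2$, for $K$ large,
$$\|W-\mathcal QW\|\le CMN^{-1/2}\|W\|\le\tfrac12\|W\|.$$

On the other hand,
$$\mathcal QW(y,s)=\sum_{Z}\hat\kappa\Big(\frac{\xi_{n,k}}N\Big)\,\hat\kappa\Big(\frac nN\Big)\,\frac{e^{ih\xi_{n,k}}-1}{h}\,c_{n,k},$$
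so $\|\mathcal QW\|\le6NM\delta$ by (5.2). Hence $\|W\|\le12NM\delta$. Letting $h\to0$, we get for $K$ large
$$\|\partial_sU\|\le12KM^3M^{-KM}\le M^{-K_0M}=e^{-K_0L^2}.$$
Lemma 11 gives $u=0$. ∎

### 5.2 Proof of Theorem 1

The profile defines a nontrivial ancient solution that is $(\alpha,S)$-RDSS for every $S>0$. Choose $S$ with $2\pi/S>N(1+|\alpha|)$. Then the pair given by Theorem 2 has $k=0$, and hence $n\ne0$. Therefore
$$m\le|n|\le N,\qquad\delta\le|n\alpha|\le N .$$
This gives $m\max(1,|\alpha|)\le N$ and $|\alpha|\ge\delta/N$.

For $K$ large, $N\le16KL^8\le e^{KL^2}$, so $|\alpha|\ge e^{-2KL^2}$. Replacing $K$ by $2K$ proves (a), (b) and (c). ∎

### 5.3 Proof of Corollary 3

We check that (1.4) fails for all $|n|\le N$ and all $k$.

In cases (i) and (ii), $|n\alpha|\le1/S$. So $k\ne0$ gives $|\xi_{n,k}|\ge(2\pi-1)/S>N$. For $k=0$, we have $|n\alpha|<\delta$ in case (i), while in case (ii) either $n=0$ or $|n\alpha|>N$.

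In case (iii), $|\xi_{n,k}|>N$ unless $n=k=0$. ∎

## 6. Proof of Theorem 5

Let $u$ be the RSS solution with profile $\bar U$. By Lemma 9, $\tilde u$ is a mild RSS solution with the same $\alpha$. Its profile is $\bar U(\cdot+X(-1))-b(-1)$. We may therefore assume that $u$ is mild, hence smooth, and satisfies (B). We must show that $\bar U=O(1/|y|)$.

**Step 1: $\bar U(y)\to0$ as $|y|\to\infty$.** Suppose instead that $|\bar U(y_j)|\ge\eta>0$ with $|y_j|\to\infty$. By the derivative bounds following Lemma 10, a subsequence of $u_j=u(\cdot+y_j,\cdot)$ converges in $C^\infty_{\rm loc}$ to a solution $v$. It satisfies (B) and $|v(0,-1)|\ge\eta$. It is mild by dominated convergence. By (F1), its vorticity $\omega$ satisfies $|\omega|\le CM^2/|t|$.

Differentiating the RSS symmetry gives
$$(x-2\alpha Jx)\cdot\nabla u=-2t\,\partial_tu-u-2\alpha Ju .$$
Put $d_j=y_j-2\alpha Jy_j$. Then $d_j\cdot\nabla u_j$ is locally bounded uniformly in $j$, while $|d_j|\ge|y_j|\to\infty$. Along a subsequence, $d_j/|d_j|$ tends to a unit vector $e$, and so $e\cdot\nabla v=0$.

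It follows that $\omega\cdot\nabla(e\cdot v)=\omega\cdot(e\cdot\nabla v)=0$. Hence
$$(\partial_t+v\cdot\nabla-\Delta)(e\cdot\omega)=0.$$
The maximum principle, started at times tending to $-\infty$, gives $e\cdot\omega=0$.

The part of $v$ perpendicular to $e$ is then a bounded planar field with zero divergence and zero curl. So it is constant in $x$. Consequently $\omega=\nabla(e\cdot v)\times e$ and $\omega\cdot\nabla v=0$. The same maximum principle now gives $\omega=0$. Thus $v$ is constant in $x$, and $v=0$ by Lemma 9(a). This is a contradiction.

**Step 2: the rate.** Let $f(y)=\sup_s|U(y,s)|$. This function is bounded by $M$ and tends to $0$ at infinity by Step 1. By (4.1),
$$f\le\mathcal A(f^2),\qquad\text{where}\quad\mathcal Ag(y)=\int_0^\infty\!\!\int|H(\tau,y,z)|\,g(z)\,dz\,d\tau .$$

Put $g_\nu(y)=(1+|y|)^{-\nu}$. For $0\le\nu\le\frac32$ and $0<\vartheta\le1$,
$$\int(|x-z|+\sqrt\vartheta)^{-4}g_\nu(z)\,dz\le C\vartheta^{-1/2}g_\nu(x).$$
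This is immediate for $|x|\le2$. For $|x|>2$, we have $g_\nu(z)\le Cg_\nu(x)$ on $|z|\ge|x|/2$, and the remaining region contributes at most $C|x|^{-1-\nu}$.

Substituting $q=e^{-\tau/2}$, we obtain
$$\mathcal Ag_\nu(y)\le C\int_0^1(1-q^2)^{-1/2}(1+q|y|)^{-\nu}\,dq .$$
So there is an absolute constant $C_*$ with
$$\mathcal A1\le C_*,\qquad\mathcal Ag_{3/4}\le C_*\,g_{3/4},\qquad\mathcal Ag_{3/2}\le C_*\,g_1 .$$

Since $f$ is bounded and tends to $0$, there is $D<\infty$ with $f^2\le f/(2C_*)+Dg_{3/4}$. Induction on $j$, using $f\le\mathcal A(f^2)$, gives
$$f\le2^{-j}M+2C_*D\,g_{3/4}\qquad\text{for all }j\ge0 .$$
Hence $f\le2C_*D\,g_{3/4}$. One more application of $f\le\mathcal A(f^2)$ yields $f\le4C_*^3D^2\,g_1$, which is the claimed decay. ∎
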